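# Low-rank quantum state tomography from $O(r+n)$ local Pauli settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compressed sensing is a standard tool for reconstructing low-rank quantum states. Its guarantees, however, concern isolated Pauli observables or entangled bases. Experiments use *local Pauli settings*: every qubit is measured along a coordinate axis, which returns a block of $2^n$ probabilities. Simulations suggest that few random settings suffice, but the available bounds are exponential in the number $n$ of qubits. We prove that $O(r+n)$ random settings determine all states supported on a typical $r$-dimensional subspace, among all states and by semidefinite programming. The result holds up to exponentially large rank, and its order is optimal when $r\ge n$. It also answers, for typical states, a question of Acharya, Kypraios and Guţă: $O(rn)$ random settings are statistically almost as efficient as all $3^n$. The proof adapts the support-dependent analysis of block sampling of Boyer, Bigot and Weiss.

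## 1 Introduction

A state of $n$ qubits is a positive semidefinite $d\times d$ matrix of trace one, where $d=2^n$. A state of rank $r\ll d$ has about $2rd$ real parameters, and a measurement in an orthonormal basis returns $d$ probabilities. One may therefore hope that $O(r)$ bases are enough. We study this question for the product bases used in the laboratory.

### 1.1 A short history of compressed tomography

#### 1.1.1 Isolated Pauli observables

Gross, Liu, Flammia, Becker and Eisert [G+10] recover a rank-$r$ state from $O(rd\ln^2 d)$ random Pauli expectations. Gross [Gro11] developed the golfing scheme for this purpose, and Liu [Liu11] obtained a uniform guarantee. The observables are drawn independently, so these theorems charge one experimental setting per observable.

#### 1.1.2 Entangled bases

Far fewer settings are needed if arbitrary bases are allowed. A constant number of Haar-random bases recover a pure state [Vor13]. For rank $r$, one can use $O(r\ln^3 d)$ sufficiently random bases [Kue15] or $O(r)$ explicit ones [BDK16]. Such bases require entangling gates.

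#### 1.1.3 Local Pauli settings

In practice one chooses $m$ words $s_1,\dots,s_m\in\{\mathsf X,\mathsf Y,\mathsf Z\}^n$ and measures in their product eigenbases $\mathcal W_1,\dots,\mathcal W_m$. With exact data, the state $\rho$ is sought by solving
$$\text{find }\rho'\succeq0\quad\text{such that}\quad w^*\rho'w=w^*\rho w\quad\text{for all }k\le m,\ w\in\mathcal W_k. \tag{1}$$
The seven-qubit experiment [R+17] used 127 of the 2187 settings. The simulations of [KKD15, AKG16] indicate that few random settings suffice for random low-rank states.

### 1.2 The need for a new guarantee

How many random Pauli settings does a low-rank state require? Acharya, Kypraios and Guţă [AKG16] proved that $O(r\ln d)$ Haar-random bases are statistically almost as good as all bases. They left open whether the same scaling holds for Pauli settings, for which they obtained $O(r^2d\ln^2d)$. To our knowledge, every earlier guarantee for uniformly random Pauli settings requires a number of settings exponential in $n$.

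More is known for pure states. The certification protocol of [HPS24] singles out a typical pure state with $2n+1$ specially chosen settings, and [CLSW26] gives a robust protocol based on few-qubit measurements. For Haar-random pure states, [M+26] bounds the Fisher information averaged over *all* settings. These works do not treat mixed states or small random designs.

### 1.3 Contributions

Informally, our main result (Theorem 3.3) says that if
$$C(r+n)\le m\le d^{1/100},$$
then (1) recovers every state whose range lies in a typical $r$-dimensional subspace.

- The number of settings drops from exponential to linear in $n$. Since $m\ge r$ is necessary, its order is exactly $r$ for $n\le r\le cd^{1/100}$.
- The theorem applies to every design satisfying three combinatorial conditions. It makes no assumption on the eigenvalues of the state.
- The question of [AKG16] has a positive answer for typical supports of every dimension $1\le r\le d^{1/200}$ (Corollary 4.2).

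We do not determine the exact order when $r\ll n$. Our constants are large, so the results are asymptotic in nature.

### 1.4 Related ideas in the literature

Our starting point is the work of Boyer, Bigot and Weiss [BBW15] on sparse vectors sampled by blocks. They show that blocks which are inefficient for the worst signal can be efficient for a given support. Their dual certificate is built by a golfing scheme whose residual is measured in the norm dual to the objective. This avoids the factor $\sqrt s$ that the Euclidean norm costs at sparsity $s$.

We follow this plan. A setting is a block, the support is the range of $\rho$, and the factor to avoid is $\sqrt r$. Pauli settings are far from isotropic, however, so we cannot contract the residual with fresh blocks. We reuse all blocks at each step, which leads to a least-squares certificate as in [CR09], and we exploit the randomness of the support.

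We also borrow the Maurey–Pisier inequality [Pis86], Gaussian interpolation of trace moments [BBvH23], and moment comparison with a small Gaussian matrix [HT99]. The observation that positivity can replace a nuclear-norm objective appears in [KKD15].

### 1.5 Organization of the paper

Section 2 describes the acquisition model, and Section 3 states the recovery theorem. Section 4 treats lower bounds and statistical efficiency. Section 5 lists what remains open. The longer proofs are in the appendices.

## 2 Preliminaries

### 2.1 Notation

The letters $C,c$ denote positive universal constants, and $a\lesssim b$ means $a\le Cb$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. For a random operator, $\|X\|_{L^p}=(\mathbb E\|X\|^p)^{1/p}$.

The space $\mathbb M=\mathbb C^{d\times r}$ carries the inner product $\operatorname{Re}\operatorname{tr}(A^*B)$, and norms of maps on $\mathbb M$ refer to it. A random element of $\mathbb M$ is *standard* if its entries are independent circular complex Gaussians of variance $1/d$. Its range is then Haar distributed.

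For a subspace $S$ with projector $\Pi_S$, let $T_S$ be the space of Hermitian $Z$ with $\Pi_{S^\perp}Z\Pi_{S^\perp}=0$.

The set of Pauli strings is $\mathcal P=\{\mathsf I,\mathsf X,\mathsf Y,\mathsf Z\}^{\otimes n}$, and $|P|$ is the number of non-identity factors of $P$. The short strings form the set $\Lambda=\{P:|P|\le n/100\}$. The entropy bound on binomial sums gives $|\Lambda|\le d^{1/10}$.

### 2.2 Sampling strategy

Let $\mathcal P_k$ consist of the $d$ strings whose $i$-th factor is $\mathsf I$ or $s_k(i)$. Let $\tilde{\mathcal P}_k$ consist of those whose $i$-th factor lies in $\{\mathsf I,\mathsf X\}$, $\{\mathsf X,\mathsf Z\}$ or $\{\mathsf I,\mathsf Z\}$, according as $s_k(i)$ is $\mathsf X$, $\mathsf Y$ or $\mathsf Z$. The $k$-th block is described by
$$\mathcal D_k(M):=d\sum_{w\in\mathcal W_k}(w^*Mw)\,ww^*=\sum_{P\in\mathcal P_k}\operatorname{tr}(PM)P=\sum_{P\in\mathcal P_k}PMP=\sum_{P\in\tilde{\mathcal P}_k}PM^TP. \tag{2}$$
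These identities are checked on one qubit and then tensorized.

Let $q(P)$ be the fraction of indices $k$ with $P\in\mathcal P_k$. Then $q(I)=1$ and $\sum_Pq(P)=d$. Short strings are heavily oversampled, so we set them apart:
$$\mathcal R_k(M)=\mathcal D_k(M)-\sum_{P\in\mathcal P_k\cap\Lambda}\operatorname{tr}(PM)P,\qquad \mathcal N_k(M)=\mathcal R_k(M)-\sum_{P\in\mathcal P_k\cap\Lambda}PMP. \tag{3}$$
The averages $\mathcal R$ and $\mathcal N$ of these maps over $k$ satisfy
$$\mathcal R=\mathrm{Id}+\mathcal S+\mathcal N,\qquad \mathcal S(M)=\sum_{P\in\Lambda\setminus\{I\}}q(P)PMP. \tag{4}$$
The range of $\mathcal R$ is spanned by measured observables.

## 3 Main results

### 3.1 Fundamental quantities

**Definition 3.1.** A design $(s_1,\dots,s_m)$ is *admissible* if $m\le d^{1/100}$ and:

- **(D1)** any two settings differ in at least $n/4$ positions;
- **(D2)** $q(P)\le1/2$ for all $P\ne I$;
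- **(D3)** every string lies in at most 1000 of the sets $\mathcal P_k\setminus\Lambda$, and in at most 1000 of the sets $\tilde{\mathcal P}_k$.

**Definition 3.2.** For $A\in\mathbb M$, let $J(A)=[PA]_{P\in\Lambda}\in\mathbb C^{d\times r|\Lambda|}$. For $A,B\in\mathbb M$, set
$$\begin{aligned}\mathcal B_1(A,B)&=\mathcal N(AB^*),&\mathcal B_2(A,B)&=[H\mapsto\mathcal R(HA^*)B],\\ \mathcal B_3(A,B)&=[H\mapsto\mathcal N(AH^*)B],&\mathcal B_4(A,B)&=J(A)^*J(B),\end{aligned}$$
where $H\in\mathbb M$. Write $\mathcal B=(\mathcal B_1,\dots,\mathcal B_4)$ and $\|\mathcal B\|=\max_j\|\mathcal B_j\|$. For independent standard $G,G'$, define
$$\Gamma=\|\mathcal B(G,G')\|_{L^r}.$$

Exchanging $A$ and $B$ replaces each $\mathcal B_j$ by its adjoint or transpose. Hence $\|\mathcal B(A,B)\|=\|\mathcal B(B,A)\|$.

The quantity $\Gamma$ measures how strongly the design couples two unrelated supports. Proposition C.4 shows that $\Gamma\lesssim\sqrt{r/m}$ for admissible designs when $4n\le r\le m$, with no logarithmic factor.

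### 3.2 Exact recovery guarantees

**Theorem 3.3.** *Consider an admissible design with $m\ge C(r+n)$. For all $r$-dimensional subspaces $S\subset\mathbb C^d$ outside a set of Haar measure at most $2e^{-cm/n}$, the following hold.*

*(i) Every state $\rho$ with range in $S$ is the unique solution of (1).*

*(ii) For all $Z\in T_S$,*
$$\frac dm\sum_{k=1}^m\sum_{w\in\mathcal W_k}(w^*Zw)^2\ge\frac1{16}\|Z\|_F^2 .$$

The hypotheses force $n$ to exceed any prescribed constant, and we use this freely.

The proof is in Appendix A. With $S=\operatorname{range}G$, the certificate is $\mathcal R(VG^*+GV^*)$, where $V=G/2+E$. The Euclidean estimate $\|E\|_F\lesssim\delta\sqrt r$, with $\delta$ a small constant, is too weak by a factor $\sqrt r$. We bound the operator norms involving $E$ by a small multiple of the derivative of $G\mapsto E$. That derivative is in turn bounded by the same operator norms, which closes the estimate.

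### 3.3 Consequences for random designs

**Proposition 3.4.** *Let $0<\varepsilon<1$ and $C(r+n\ln(e/\varepsilon))\le m\le d^{1/100}$. Draw $m$ settings independently and uniformly. With probability at least $1-d^{-1/3}$, the design is admissible, and (i) and (ii) hold outside a set of subspaces of measure at most $\varepsilon$.*

*Proof.* By Hoeffding's inequality, (D1) fails with probability at most $m^2e^{-2(5/12)^2n}\le d^{-0.48}$. It suffices to check (D2) when $|P|=1$, so it fails with probability at most $3ne^{-m/18}$.

A fixed string belongs to $\mathcal P_k\setminus\Lambda$ with probability at most $3^{-n/100}\le d^{-0.015}$, and to $\tilde{\mathcal P}_k$ with probability at most $(2/3)^n$. Thus (D3) fails with probability at most $2d^2(md^{-0.015})^{1000}\le2d^{-3}$. Now apply Theorem 3.3. ∎

## 4 Applications

### 4.1 The limits of local settings

**Proposition 4.1.** *Let $1\le r<d$.*

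*(a) If (i) holds on a set of subspaces of positive measure, then $m\ge r$, whatever the design.*

*(b) For $m\le\frac12\log_3n$ random settings, with probability at least $1-e^{-\sqrt n}$, (i) fails for almost every $S$.*

*Proof.* (a) The recoverable states form a semialgebraic subset of positive measure in the manifold of rank-$r$ states. This subset has interior, and the data map it continuously and injectively into $\mathbb R^{m(d-1)}$. Hence $m(d-1)\ge2rd-r^2-1\ge r(d-1)$.

(b) Independently of the others, each qubit is always measured along the same axis with probability $3^{1-m}\ge n^{-1/2}$. If this happens and $P$ is the corresponding one-qubit operator, then $P\rho P$ and $\rho$ give the same data. Almost every $S$ satisfies $PS\ne S$. ∎

Some supports must be excluded. It is well known that the states $(|0^n\rangle+e^{i\varphi}|1^n\rangle)/\sqrt2$ give identical data in every setting that contains the letter $\mathsf Z$.

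### 4.2 Statistical efficiency of random settings

As in [AKG16], let $\rho_S=\Pi_S/r$. The Fisher information of a setting $s$ with basis $\mathcal W_s$, and its average over all settings, are the quadratic forms
$$\mathcal I_s(Z)=\sum_{w\in\mathcal W_s}\frac{(w^*Zw)^2}{w^*\rho_Sw},\qquad\bar{\mathcal I}=3^{-n}\sum_s\mathcal I_s,$$
defined on traceless $Z\in T_S$. With $N$ copies and information $\mathcal I$, an efficient estimator has asymptotic mean square error $\operatorname{tr}(\mathcal I^{-1})/N$.

On the evidence of random states, [AKG16] conjectures that $\bar{\mathcal I}$ is bounded below uniformly in $n$ at fixed rank. The phase $\varphi$ above shows that this cannot hold for every state. It does hold for typical states, with a constant independent of the rank.

**Corollary 4.2.** *Let $n\ge C$ and $1\le r\le d^{1/200}$. For all $S$ outside a set of measure at most $d^{-1/4}$,*
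$$\bar{\mathcal I}(Z)\ge c\|Z\|_F^2\qquad\text{for all traceless }Z\in T_S .$$
*For each such $S$ and $\eta,\varepsilon\in(0,1)$, a random design with $m\ge Cr\eta^{-2}\ln(d/\varepsilon)$ settings satisfies, with probability at least $1-\varepsilon$,*
$$(1-\eta)\bar{\mathcal I}\preceq\frac1m\sum_k\mathcal I_{s_k}\preceq(1+\eta)\bar{\mathcal I}.$$

The asymptotic error of such a design is thus at most $(1-\eta)^{-1}$ times that of the full design. The proof is in Appendix D. For $r=1$, the first assertion is essentially contained in [M+26].

## 5 Extensions

For pure states, the required number of random settings lies between $c\ln n$ and $Cn$. Closing this gap probably requires truncating the large coefficients of the certificate.

We have not optimized the exponent $1/100$. Some restriction on the rank is necessary, since full-rank states need all $3^n$ settings. Sharp non-asymptotic error bounds for noisy data also remain open.

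## Appendix A. Proof of Theorem 3.3

Let $\delta\le1/100$ be a universal constant, fixed below. The constants $C$ in this appendix do not depend on $\delta$.

Both conclusions pass from a subspace to its subspaces. We may therefore increase $r$ to $\lfloor c_0m\rfloor\ge4n$, where $c_0$ is small in terms of $\delta$. Put $p=r/(2n)\ge2$. Let $G$ be standard and $S=\operatorname{range}G$.

### A.1 Symmetry and the good event

Call a map $U:\mathbb M\to\mathbb M$ *covariant* if $U(PGO)=PU(G)O$ for all $P\in\mathcal P$ and all unitary $O\in\mathbb C^{r\times r}$.

Let $U,U'$ be covariant and square integrable. Taking $O=iI$ gives $\mathbb EU=0$ and $\mathbb E\,U\otimes U'=0$. The matrix $\mathbb E\operatorname{vec}U(\operatorname{vec}U')^*$ commutes with all maps $H\mapsto PHO$. These span the full matrix algebra, so it is scalar. Therefore
$$\mathbb E\mathcal B(U,U')=\mathbb E\mathcal B(\kappa G,G),\qquad\kappa=\mathbb E\operatorname{tr}(U'^*U)/r .$$
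With $\theta=d^{-1}\sum_{P\in\Lambda}q(P)\le d^{-9/10}$, direct computation gives
$$\mathbb E\mathcal B(G,G)=(-r\theta I,\ (1-\theta)\mathrm{Id},\ 0,\ I).$$
In particular,
$$\|\mathbb E\mathcal B(U,U')\|\le|\kappa|. \tag{5}$$

Define the seminorm $b(A)=(\mathbb E_{G'}\|\mathcal B(G',A)\|^p)^{1/p}$, and set
$$\Delta(G)=\max\big\{\|\mathcal B(G,G)-(0,\mathrm{Id},0,I)\|,\ b(G)\big\}.$$
The function $\Delta$ is invariant under $G\mapsto PGO$. Theorem B.1 gives $\|\Delta\|_{L^r}\le(\pi+1)\Gamma+r\theta$. By Proposition C.4 and Markov's inequality, we can choose $c_0$ so that
$$\Gamma\le\delta^2,\qquad\mathbb P(\Delta\ge\delta/2)\le e^{-r}. \tag{6}$$

On $\{\Delta<2\delta\}$ we have $\|G\|^2\le\|J(G)\|^2\le1+2\delta$. Factoring through $J$ and using (D2), we also have, for all $A,B,H$,
$$\|\mathcal S(AB^*)\|\le\tfrac12\|J(A)\|\|J(B)\|,\qquad\|\mathcal S(AH^*)B\|_F\le\tfrac12\|J(A)\|\|J(B)\|\|H\|_F. \tag{7}$$

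### A.2 The certificate

Assume $\Delta(G)<2\delta$. Consider the real-linear self-adjoint map
$$\mathcal M_G(V)=\mathcal R(VG^*+GV^*)G+G(G^*V-V^*G).$$
By (4),
$$\mathcal M_G(V)=\mathcal B_2(G,G)V+\mathcal B_3(G,G)V+\mathcal S(GV^*)G+GG^*V .$$
Hence (7) gives
$$\tfrac14\mathrm{Id}\preceq\mathcal M_G\preceq3\,\mathrm{Id}. \tag{8}$$

This proves (ii). Indeed, write $Z\in T_S$ as $VG^*+GV^*$ with $\|V\|_F$ minimal. Then $V$ is orthogonal to $GK$ for every anti-Hermitian $K$, so $G^*V$ is Hermitian. Consequently
$$\tfrac12\operatorname{tr}(Z\mathcal R(Z))=\langle V,\mathcal M_GV\rangle\ge\tfrac14\|V\|_F^2\ge\tfrac1{32}\|Z\|_F^2 .$$
By (2) and (3), $\operatorname{tr}(Z\mathcal R(Z))$ is at most the left side of (ii).

The golfing iteration $V\leftarrow V+\frac13(G-\mathcal M_GV)$ converges to $V=\mathcal M_G^{-1}G$. This limit is smooth and covariant in $G$. Set
$$Y=\mathcal R(VG^*+GV^*),\qquad K=G^*V-V^*G .$$
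Then $YG+GK=G$. The matrices $G^*YG$ and $G^*G$ are Hermitian and $K$ is anti-Hermitian. Taking the inner product with $GK$ therefore gives $GK=0$, so
$$YG=G. \tag{9}$$

Finally, $\mathcal M_G(G/2)=\mathcal B_2(G,G)G$. By (8), the correction $E=V-G/2$ satisfies
$$\|E\|_F\le16\delta\sqrt r. \tag{10}$$

### A.3 Operator norms control the derivative

Put $\nu(A)=\|\mathcal B(A,G)\|+\|J(A)\|$. Differentiating $\mathcal M_GV=G$ in the direction $H$ gives
$$\begin{aligned}\mathcal M_G(\mathrm DV[H])={}&H-\mathcal R(VH^*+HV^*)G-\mathcal R(VG^*+GV^*)H\\&-H(G^*V-V^*G)-G(H^*V-V^*H).\end{aligned}$$
By (4) and (7), the right side has Frobenius norm at most $C(1+\nu(V))\|H\|_F$. Since $\nu(G)\le3$, (8) yields $\|\mathrm DE\|\le C(1+\nu(E))$.

Let $\chi=\min\{1,(2-2\Delta/\delta)_+\}$. Define $W=\chi E$ on $\{\Delta<2\delta\}$ and $W=0$ elsewhere. The map $W$ is covariant, Lipschitz and compactly supported. Write $L=\|\mathrm DW\|$.

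The crude bound $\|\mathcal B(A,B)\|\le2d\|A\|_F\|B\|_F$ gives $\|\mathrm D\Delta\|\le Cd\sqrt r$ on $\{\Delta<2\delta\}$. With (10), we obtain almost everywhere
$$L\le C(1+\nu(W))+Cd^2\,\mathbf 1_{\{\Delta\ge\delta/2\}} .$$
Since $d^2e^{-r/p}\le1$, (6) implies
$$\|L\|_{L^p}\le C\big(1+\|\nu(W)\|_{L^p}\big). \tag{11}$$

### A.4 The derivative controls the operator norms

We apply Theorem B.1 three times, each time followed by (G3) conditionally on $G$. First, since $\mathbb EW=0$,
$$\|b(W)\|_{L^p}\le\tfrac\pi2\,\Gamma\|L\|_{L^p}.$$

Second, the derivative of $\mathcal B(W,G)$ in the direction $G'$ is $\mathcal B(\mathrm DW[G'],G)+\mathcal B(W,G')$. Its mean is controlled by (5) and (10). Thus
$$\|\mathcal B(W,G)\|_{L^p}\le C\delta+\tfrac\pi2\big(\|L\,b(G)\|_{L^p}+\|b(W)\|_{L^p}\big)\le C\delta(1+\|L\|_{L^p}).$$
Here we used that $L=0$ wherever $b(G)>\delta$.

Third, the same argument for $\mathcal B(W,W)$ in $L^{p/2}$, together with the Cauchy–Schwarz inequality, gives
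$$\|J(W)\|_{L^p}^2\le C\delta^2+\pi\|L\|_{L^p}\|b(W)\|_{L^p}\le C\delta^2(1+\|L\|_{L^p}^2).$$

Hence $\|\nu(W)\|_{L^p}\le C\delta(1+\|L\|_{L^p})$. All these quantities are finite. For $\delta$ small enough, (11) therefore gives $\|\nu(W)\|_{L^p}\le C\delta$.

### A.5 Conclusion

With probability at least $1-e^{-r}-e^{-p}\ge1-2e^{-cm/n}$, we have $\Delta<\delta/2$, $W=E$ and $\nu(E)\le C\delta$. On this event,
$$Y-GG^*=\mathcal S(GG^*)+\mathcal B_1(G,G)+\mathcal R(EG^*)+\mathcal R(EG^*)^*$$
has norm at most $\frac12+C\delta$, by (4) and (7). We fix $\delta$ so that this is at most $\frac34$.

By (9), the Hermitian matrix $Y$ is then the identity on $S$ and has norm at most $3/4$ on $S^\perp$. Let $\rho$ have range in $S$, and let $\rho'$ solve (1). Both $I$ and $Y$ are combinations of measured observables, so
$$0=\operatorname{tr}((I-Y)\rho)=\operatorname{tr}((I-Y)\rho')\ge\tfrac14\operatorname{tr}(\Pi_{S^\perp}\rho').$$
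Thus $\rho'$ has range in $S$. Then $\rho'-\rho\in T_S$, and (ii) gives $\rho'=\rho$. ∎

## Appendix B. Gaussian inequalities

Let $g,g'$ be independent Gaussian vectors with identity covariance, and let $N$ be a seminorm. We use three classical facts.

- **(G1)** For Lipschitz $h$, $\|h(g)\|_{L^p}\le\mathbb E|h(g)|+C\sqrt p\operatorname{Lip}(h)$, and $h(g)$ has the corresponding Gaussian tails about its mean.
- **(G2)** For a polynomial $h$ of degree at most 2 and $p\ge2$, $\|h(g)\|_{L^p}\le p\|h(g)\|_{L^2}$.
- **(G3)** For a linear map $T$, $\|N(Tg)\|_{L^p}\le\|T\|\,\|N(g'')\|_{L^p}$, where $g''$ is Gaussian with identity covariance in the target space.

**Theorem B.1** (Maurey–Pisier [Pis86, Theorem 2.2]). *Let $F$ be locally Lipschitz, with derivative of polynomial growth. For $p\ge1$,*
$$\|N(F(g)-\mathbb EF(g))\|_{L^p}\le\tfrac\pi2\|N(\mathrm DF(g)[g'])\|_{L^p}.$$

The two *variances* of a centered random matrix $X$ are $\|\mathbb EXX^*\|$ and $\|\mathbb EX^*X\|$. Let $\sigma(X)^2$ be the larger one. Factoring $X\otimes\bar X'$ in either order and applying the operator Cauchy–Schwarz inequality gives
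$$\|\mathbb EX\otimes\bar X'\|^2\le\min\big\{\|\mathbb EXX^*\|\,\|\mathbb EX'^*X'\|,\ \|\mathbb EX^*X\|\,\|\mathbb EX'X'^*\|\big\}. \tag{12}$$

**Theorem B.2** ([BBvH23, Theorem 2.7], with $\|X_{\rm free}\|\le2\sigma(X)$). *Let $X$ be a centered Hermitian Gaussian $d\times d$ matrix, and let $v^2$ be the norm of the covariance matrix of its entries. For every integer $\ell\ge1$,*
$$(d^{-1}\mathbb E\operatorname{tr}X^{2\ell})^{1/2\ell}\le2\sigma(X)+C\ell^{3/4}(v\,\sigma(X))^{1/2}.$$

**Lemma B.3.** *Let $X_0,X_1$ be centered circular complex Gaussian matrices of the same size, at most $d^2\times d^2$. Suppose that $\sigma(X_0),\sigma(X_1)\le\tau$ and*
$$\|\mathbb EX_1\otimes\bar X_1-\mathbb EX_0\otimes\bar X_0\|\le\tau^2d^{-1/200}.$$
*Then $\|X_1\|_{L^{2n}}\lesssim\|X_0\|_{L^{2n}}+\tau$.*

*Proof.* Take $X_0,X_1$ independent. Put $X_t=\sqrt tX_1+\sqrt{1-t}X_0$ and $f(t)=\mathbb E\operatorname{tr}(X_tX_t^*)^n$. Gaussian integration by parts gives
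$$f'(t)=n\sum_{a=0}^{n-1}\mathbb E\operatorname{tr}\big[\mathcal E\big((X_t^*X_t)^a\big)(X_tX_t^*)^{n-1-a}\big],$$
where $\mathcal E$ is the deterministic map $M\mapsto\mathbb EX_1MX_1^*-\mathbb EX_0MX_0^*$.

As a difference of completely positive maps, $\mathcal E$ has norm at most $2\tau^2$ on the Schatten classes of exponents $1$ and $\infty$. By hypothesis, its norm is at most $\tau^22^{-n/200}$ for exponent $2$. By Riesz–Thorin interpolation, its norm for exponent $(n-1)/a$ is at most $2\tau^22^{-\min(a,n-1-a)/100}$.

The sum of these bounds over $a$ is at most $C\tau^2$. Hölder's inequality then gives
$$f'\le Cn\tau^2\,\mathbb E\operatorname{tr}(X_tX_t^*)^{n-1}\le Cn\tau^2d^{2/n}f^{1-1/n}.$$
Since $d^{2/n}=4$, we conclude that $f(1)^{1/n}\le f(0)^{1/n}+C\tau^2\le4\|X_0\|_{L^{2n}}^2+C\tau^2$. ∎

**Lemma B.4.** *Let $F_1,\dots,F_m$ be independent matrices of the same size, at most $d\times d$. Suppose that their entries are nonnegative multiples of monomials in independent circular Gaussians and their conjugates. Let $F_{k,i}$, $i\le d$, be independent copies of $F_k$. For each $k$, let $(u_{k,i})_i$ and $(v_{k,i})_i$ be orthonormal bases of $\mathbb C^d$. Then*
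$$\Big\|\sum_{k,i}u_{k,i}v_{k,i}^*\otimes F_{k,i}\Big\|_{L^{2n}}\le2\Big\|\sum_kF_k\Big\|_{L^{2n}}.$$

*Proof.* Call the two sums $T$ and $F$, and expand $\mathbb E\operatorname{tr}(TT^*)^n$ by Wick's formula. Fix the indices $k_1,\dots,k_{2n}$, the entries chosen in the second tensor factor, and the pairing. The resulting term is the corresponding nonnegative term of $\mathbb E\operatorname{tr}(FF^*)^n$, multiplied by
$$\sum_{i_1,\dots,i_{2n}}\operatorname{tr}\big(u_{k_1,i_1}v_{k_1,i_1}^*v_{k_2,i_2}u_{k_2,i_2}^*\cdots\big)\prod_{\text{pairs }(a,b)}\mathbf 1_{\{i_a=i_b\}},$$
where $a,b$ are the positions of the two paired variables.

Write each indicator as $\mathbb E\,\epsilon_{i_a}\epsilon_{i_b}$, with fresh random signs for each pair. The multiplier becomes an average of traces of products of $d\times d$ unitaries, so its modulus is at most $d$. Hence $\mathbb E\operatorname{tr}(TT^*)^n\le d^2\,\mathbb E\|F\|^{2n}$. ∎

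## Appendix C. Estimates: auxiliary results

Throughout this appendix, the design is admissible and $4n\le r\le m$.

For families $\mathbf A=(A_k)$ and $\mathbf B=(B_k)$ in $\mathbb M^m$, extend $\mathcal B_1,\mathcal B_2,\mathcal B_3$ by the respective formulas
$$\frac1m\sum_k\mathcal N_k(A_kB_k^*),\qquad H\mapsto\frac1m\sum_k\mathcal R_k(HA_k^*)B_k,\qquad H\mapsto\frac1m\sum_k\mathcal N_k(A_kH^*)B_k .$$
Their norms remain symmetric in $\mathbf A$ and $\mathbf B$. We regard the third map as a complex-linear map of $\bar H$.

A random family is *tied* if all its members equal one standard matrix. It is *independent* if its members are independent standard matrices. We shall bound $\Gamma$ by passing from tied to independent families.

For $w\in\mathcal W_k$, put $\xi=\xi_{k,w}=\sqrt dA_k^*w$ and $\zeta=\zeta_{k,w}=\sqrt dB_k^*w$. By (3), the $k$-th summand of $\mathcal B_j$ is a *main term* minus at most $2|\Lambda|$ *short terms*, indexed by $P\in\mathcal P_k\cap\Lambda$:

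| $j$ | main term | short terms |
|---|---|---|
| 1 | $\sum_w(\xi^*\zeta)\,ww^*$ | $\operatorname{tr}(PA_kB_k^*)P$ and $PA_kB_k^*P$ |
| 2 | $\sum_www^*H\xi\zeta^*$ | $\operatorname{tr}(PHA_k^*)PB_k$ |
| 3 | $\sum_www^T\bar H\bar\xi\zeta^*$ | $\operatorname{tr}(PA_kH^*)PB_k$ and $PA_kH^*PB_k$ |

The following quantities play the roles of the block coherence and the inter-block coherence of [BBW15]:
$$\Theta(\mathbf B)=\max_{k,w}\|\zeta_{k,w}\|^2,\qquad\Upsilon(\mathbf B)=\sup_{\|H\|_F\le1}\frac1m\sum_k\sum_{P\in\mathcal P_k\setminus\Lambda}|\operatorname{tr}(PHB_k^*)|^2 .$$
Note that $\|B_k\|_F^2\le\Theta$. For a large constant $C_1$, set $\tau(\mathbf B)^2=C_1(\Theta+r\Upsilon)/m$. Also set $J(\mathbf B)=[PB_k]_{k\le m,\,P\in\Lambda}$.

We shall use one observation twice. Suppose that $X_k=\sum_w\sum_{t\le r}(\xi_{k,w})_tK_{k,w,t}$ for all $k$, or the same with $\bar\xi$. Assume that for fixed $(k,t)$ the matrices $K_{k,w,t}$ have norm at most $M$, orthogonal ranges and orthogonal row spaces. Then, for tied $\mathbf A$ and $k\ne l$,
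$$\sigma(X_k)^2\le rM^2,\qquad\|\mathbb EX_k\otimes\bar X_l\|\le rM^2d^{-1/8}. \tag{13}$$
Indeed, for each $t$ the relevant sums are orthogonal direct sums. Moreover, the correlation of $(\xi_{k,w})_t$ and $(\xi_{l,w'})_t$ has modulus $|w^*w'|\le d^{-1/8}$, by (D1).

**Lemma C.1.** *If $\mathbf B$ is independent, then $\|\tau(\mathbf B)\|_{L^{2n}}\lesssim\sqrt{r/m}$ and $\|J(\mathbf B)\|_{L^{2n}}\le2$. If $\mathbf B$ is tied, then $\|\tau(\mathbf B)\|_{L^r}\lesssim\sqrt{r/m}$.*

*Proof.* In both cases, (G1) and a union bound over the $md$ pairs $(k,w)$ give $\|\sqrt\Theta\|_{L^r}\lesssim\sqrt r$.

Let $\Phi H=m^{-1/2}(w^*H\zeta_{k,w})_{k,w}$. By (2), $\sqrt\Upsilon=\|\Phi^\circ\|$, where $\Phi^\circ$ is obtained from $\Phi$ by a fixed unitary change of rows followed by deleting the rows indexed by $\Lambda$.

For independent $\mathbf B$, Lemma B.4 compares $\Phi$ with an $m\times r$ matrix of independent Gaussians of variance $1/m$. Hence $\|\Phi^\circ\|_{L^{2n}}\lesssim1$.

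For either type of family, one variance of $\Phi^\circ$ is at most $1$. By (D3), the other is at most $1000r/m$. By (13), the two values of $\mathbb E\Phi^\circ\otimes\bar\Phi^\circ$ differ by at most $mrd^{-1/8}\le d^{-1/10}$ in norm. Lemma B.3 therefore gives $\|\Phi^\circ\|_{L^{2n}}\lesssim1$ in the tied case too. In that case (D3) also shows that $\|\Phi^\circ\|$ is $\sqrt{1000/m}$-Lipschitz in $\sqrt dB$, so (G1) extends the bound to $L^r$.

Finally, for independent $\mathbf B$, every entry of $J(\mathbf B)^*J(\mathbf B)-I$ has $L^2$ norm $d^{-1/2}$. By (G2), the Frobenius norm of this matrix has $L^{2n}$ norm at most $2nmr|\Lambda|d^{-1/2}\le1$. ∎

**Lemma C.2.** *Fix $\mathbf B$ and $j\le3$. Let $X^{\rm tied}$ and $X^{\rm ind}$ denote $\mathcal B_j(\mathbf A,\mathbf B)$ for tied and independent $\mathbf A$. Then*
$$\|X^{\rm tied}\|_{L^{2n}}\lesssim\|X^{\rm ind}\|_{L^{2n}}+\tau(\mathbf B).$$
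*Moreover, $\|X^{\rm tied}\|$ is $\tau(\mathbf B)/\sqrt r$-Lipschitz in $\sqrt dA$.*

*Proof.* We verify the hypotheses of Lemma B.3.

*Three expansions.* Consider the three families of maps $M\mapsto\operatorname{tr}(PM)P$, $M\mapsto PMP$ and $M\mapsto PM^TP$, indexed by $P\in\mathcal P$. Each member of one family is a combination of the members of any other with coefficients $\pm1/d$. This is again a one-qubit computation. Thus (2) and (3) give
$$\mathcal N_k(M)=\sum_P\alpha_k(P)\operatorname{tr}(PM)P=\sum_P\beta_k(P)PMP=\sum_P\gamma_k(P)PM^TP .$$
Up to a uniform error $2|\Lambda|/d$, the functions $\alpha_k$ and $\beta_k$ equal the indicator of $\mathcal P_k\setminus\Lambda$, and $\gamma_k$ equals the indicator of $\tilde{\mathcal P}_k$. The map $\mathcal R_k$ has $\alpha$- and $\gamma$-expansions with the same properties, and we use those when $j=2$.

Let $c_k$ be one of these coefficient functions, and let $\mathcal Q_k$ be the associated set. For any vectors $z_{k,P}$, (D3) gives
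$$\sum_P\Big\|\frac1m\sum_kc_k(P)z_{k,P}\Big\|^2\le\frac{2000}{m^2}\sum_k\sum_{P\in\mathcal Q_k}\|z_{k,P}\|^2+\frac{8|\Lambda|^2}{d^2}\max_k\sum_P\|z_{k,P}\|^2. \tag{14}$$
The right side also bounds $m^{-2}\sum_{k,P}\|c_k(P)z_{k,P}\|^2$, which is the expression that arises for independent $\mathbf A$. It is therefore enough to compute variances for $X=X^{\rm tied}$.

*Variances.* For deterministic $K_P$ we have $\mathbb E\|\sum_PPAK_P\|_F^2=\sum_P\|K_P\|_F^2$, and likewise for $\bar A$. Let $x$ and $H$ have Euclidean norm one. Each of the following expectations equals the left side of (14):

- $\mathbb E\|Xx\|^2$ for $j=1$, with $c=\beta$ and $z_{k,P}=B_k^*Px$;
- $\mathbb E\|X^*x\|^2$ for $j=1$, with $c=\gamma$ and $z_{k,P}=B_k^TPx$;
- $\mathbb E\|XH\|_F^2$ for $j=2$, with $c=\gamma$ and $z_{k,P}=H^TPB_k$;
- $\mathbb E\|XH\|_F^2$ for $j=3$, with $c=\beta$ and $z_{k,P}=H^*PB_k$.

In each case (2) gives $\sum_{P\in\mathcal Q_k}\|z_{k,P}\|^2\le\|\mathcal D_k(B_kB_k^*)\|\le\Theta$. Also $\sum_P\|z_{k,P}\|^2=d\|B_k\|_F^2\le d\Theta$. These four variances are thus at most $C\Theta/m$.

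Now take $c=\alpha$ and $z_{k,P}=\operatorname{tr}(PHB_k^*)$ in (14). This gives
$$\frac1d\Big\|\frac1m\sum_k\mathcal N_k(HB_k^*)\Big\|_F^2\le\frac{2000\,\Upsilon}m+8d^{-4/5}\Theta\le\frac{\tau^2}r, \tag{15}$$
and the same bound for $\mathcal R_k$. For $j=2,3$, the adjoint or transposed map sends $H$ to $MA$, where $M$ or $M^*$ is the average in (15). Since $\mathbb E\|MA\|_F^2=(r/d)\|M\|_F^2$, the two remaining variances are at most $\tau^2$.

The Lipschitz claim also follows from (15). Use $\|MA\|_F\le\|M\|_F\|A\|_F$ for $j=2,3$, and take $H=A/\|A\|_F$ for $j=1$.

*Covariances.* Let $X_k$ be the $k$-th summand for tied $\mathbf A$. The difference to be bounded is $m^{-2}\sum_{k\ne l}\mathbb EX_k\otimes\bar X_l$.

The main terms satisfy (13) with $M^2=\Theta$. From the table, each short term has both variances at most $r\Theta$, and one of them at most $r\Theta/d$. By (12), every pair involving a short term contributes at most $r\Theta d^{-1/2}$. Hence
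$$\|\mathbb EX_k\otimes\bar X_l\|\le r\Theta\big(d^{-1/8}+9|\Lambda|^2d^{-1/2}\big)\le\tau^2d^{-1/10},$$
where we used $rm\le d^{1/50}$. ∎

**Lemma C.3.** *For independent real $N(0,1)$ variables $g_{k,w}$,*
$$\Big\|m^{-1/2}\sum_k\sum_{w\in\mathcal W_k}g_{k,w}\,ww^*\Big\|_{L^{2n}}\lesssim1 .$$

*Proof.* This matrix has the law of $\sum_P\sqrt{q(P)/d}\,g_PP$. The terms with $P\in\Lambda$ contribute at most $|\Lambda|\sqrt{2n/d}\le1$. Let $X$ be the sum of the remaining terms, and put $\mu=(d^{-1}\mathbb E\operatorname{tr}X^{2n})^{1/2n}$. Since $\|X\|_{L^{2n}}\le2\mu$, it suffices to bound $\mu$.

We have $\sigma(X)\le1$ and, by (D3), $v^2\le\lambda:=1000/m$. Let $f(x)=\min\{1,(|x|-6)_+\}$. For $\ell=\lceil\log_2n\rceil$, the right side of Theorem B.2 is at most $3$. As $f(x)\le(x/6)^{2\ell}$, we get $d^{-1}\mathbb E\operatorname{tr}f(X)\le1/n$. The law of $X$ is invariant under Pauli conjugation, so $\mathbb Ef(X)$ is scalar and has norm at most $1/n$.

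Let $\Psi(M)=d^{-1}\sum_Pq(P)PMP$. By (2), $\Psi(P)=q(P)P$. The map $g\mapsto f(X)$ is $\sqrt\lambda$-Lipschitz for the Frobenius norm. Apply Theorem B.1 and (G3) with the seminorm $\|\Psi(\cdot)\|$, and then apply (G3) again to the strings outside $\Lambda$. This yields
$$\|\Psi(f(X))\|_{L^n}\le\frac1n+\frac\pi2\sqrt\lambda\,\Big\|\sum_P\frac{q(P)}{\sqrt d}g_PP\Big\|_{L^n}\le\frac1n+C\lambda(1+\mu)\le\frac{C(1+\mu)}n. \tag{16}$$

Let $(x_i,u_i)$ be the eigenpairs of $X$, and put $K_{ij}=u_j^*\Psi(u_iu_i^*)u_j$. The matrix $K$ is symmetric and stochastic. Integrating by parts, and adding the nonnegative contribution of $\Lambda$ to $K$, we get
$$\mathbb E\operatorname{tr}X^{2n}\le2\,\mathbb E\sum_{|x_i|\le|x_j|}K_{ij}\sum_{a+b=2n-2}|x_i|^a|x_j|^b .$$
The inner sum is at most $(2+2nf(x_i))x_j^{2n-2}+2n\,14^{2n-2}$. Indeed, either $|x_j|\le14$, or $|x_i|\ge7$, or the sum is geometric with ratio at most $1/2$.

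Since $\sum_iK_{ij}f(x_i)\le\|\Psi(f(X))\|$, Hölder's inequality and (16) give
$$\mu^{2n}\le C(1+\mu)\mu^{2n-2}+4n\,14^{2n-2}.$$
Thus either $\mu\le28$ or $\mu^2\le C(1+\mu)$. ∎

**Proposition C.4.** $\Gamma\lesssim\sqrt{r/m}$.

*Proof.* As in Lemma C.1, (G2) gives $\|\mathcal B_4(G,G')\|_{L^r}\le r^2|\Lambda|d^{-1/2}\le\sqrt{r/m}$.

Let $j\le3$. Apply Lemma C.2 conditionally to the first argument and then, by symmetry, to the second. With Lemma C.1, this gives
$$\|\mathcal B_j(G,G')\|_{L^{2n}}\lesssim\|\mathcal B_j(\mathbf A,\mathbf B)\|_{L^{2n}}+\sqrt{r/m},$$
where all $2m$ matrices $A_k,B_k$ are independent. We bound the three kinds of contribution to $\mathcal B_j(\mathbf A,\mathbf B)$ in $L^{2n}$.

*Main term for $j=1$.* Given $\mathbf B$, the coefficients $\xi^*\zeta$ are independent Gaussians of variance at most $\Theta(\mathbf B)$. Apply (G3) and Lemma C.3 to their real and imaginary parts. The contribution is at most $C\sqrt{r/m}$.

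*Main terms for $j=2,3$.* Lemma B.4 bounds them by $2\|Z'^*Z\|_{L^{2n}}$, where $Z,Z'$ are independent $m\times r$ Gaussian matrices with entries of variance $1/m$. Given $Z$, the matrix $Z'^*Z$ has the law of $Z''(Z^*Z)^{1/2}$, where $Z''$ is an $r\times r$ matrix of the same kind. The contribution is again at most $C\sqrt{r/m}$.

*Short terms.* By (G2), the terms $\operatorname{tr}(PA_kB_k^*)P$ contribute at most $2n|\Lambda|\sqrt{r/d}$. Every other type sums to an operator of norm at most $(r/m)\|J(\mathbf A)\|\|J(\mathbf B)\|$. To see this, factor through $J$ as in (7), and for the trace terms use
$$\sum_{k}\sum_{P\in\Lambda}|\operatorname{tr}(A_k^*PH)|^2\le r\|J(\mathbf A)^*H\|_F^2$$
together with the same bound for $\mathbf B$.

We have shown that $\mathbb E\|\mathcal B_j(G,G')\|\lesssim\sqrt{r/m}$, and it remains to pass to $L^r$. Put $h(G')=\mathbb E_G\|\mathcal B_j(G,G')\|$. By the Lipschitz bound of Lemma C.2 and (G1),
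$$\|\mathcal B_j(G,G')\|_{L^r}\le\|h\|_{L^r}+C\|\tau(G')\|_{L^r}.$$
By symmetry, $h$ is Lipschitz in $\sqrt dG'$ with constant $\mathbb E\tau(G)/\sqrt r\lesssim m^{-1/2}$. One more application of (G1), with Lemma C.1, completes the proof. ∎

## Appendix D. Proof of Corollary 4.2

Let $S=\operatorname{range}G$ with $G$ standard, and put $\xi_w=\sqrt dG^*w$. Here $\sum_w$ runs over all $6^n$ vectors of all $3^n$ bases.

**An unweighted bound.** Take a random design of size $\lfloor d^{1/100}\rfloor$. By Proposition 3.4, (ii) fails with joint probability at most $2d^{-1/3}$. Outside a set of subspaces of measure $4d^{-1/3}$, (ii) therefore holds for at least half of the designs. Averaging over designs gives
$$3^{-n}\sum_wd\,(w^*Zw)^2\ge\tfrac1{32}\|Z\|_F^2\qquad(Z\in T_S). \tag{17}$$

**Outcomes of large probability.** For a constant $K\ge2$, set
$$f(\xi)=4(\|\xi\|-K\sqrt r)_+^2,\qquad F=3^{-n}\sum_wf(\xi_w)\,ww^* .$$
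Gaussian tails give $\|f\|_{L^2}^2\le Ce^{-(K-1)^2r}$. We claim that $\mathbb E\|F\|\le C\sqrt r\,\|f\|_{L^2}$.

Since $f$ is radial, its Hermite expansion has the form $a_0+a_1(\|\xi\|^2-r)/\sqrt r+\tilde f$. Here $|a_0|,|a_1|\le\|f\|_{L^2}$, and $\tilde f$ contains only degrees at least four. Hence $|\mathbb E\tilde f(\xi_w)\tilde f(\xi_{w'})|\le|w^*w'|^4\|f\|_{L^2}^2$. The contribution of $\tilde f$ to $F$ thus has expected squared Frobenius norm at most
$$\|f\|_{L^2}^2\,9^{-n}\sum_{w,w'}|w^*w'|^6=\|f\|_{L^2}^2\Big(\tfrac69\big(1+\tfrac48\big)\Big)^n=\|f\|_{L^2}^2 .$$

For the quadratic part, (2) gives $3^{-n}\sum_w\|\xi_w\|^2ww^*=\sum_P3^{-|P|}PGG^*P$. It suffices to show that, for each column $g$ of $G$, the matrix $[3^{-|P|/2}Pg]_P$ is bounded in $L^2$. Its columns in $\Lambda$ are handled by the Frobenius estimate in the proof of Lemma C.1. The other columns form a Gaussian matrix with variances at most $1$ and $3^{-n/100}$. By (12), Lemma B.3 applies to this matrix with $X_0=0$ and $\tau=1$. The claim follows.

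For unit vectors $x,y$, (2) gives
$$3^{-n}\sum_w|w^*x|^2|w^*y|^2=\frac1d\sum_P3^{-|P|}|x^*Py|^2\le\frac{|\Lambda|}d+3^{-n/100}.$$
Since $\sqrt f$ is 2-Lipschitz, $\|F\|^{1/2}$ is $3d^{-1/200}$-Lipschitz in $\sqrt dG$. For a large universal $K$, the claim and (G1) give $\|F\|\le2^{-10}$, except with probability $\exp(-cd^{1/100})$. Also $\|G^*G-I\|\le1/2$, except with probability $4r^2/d$.

**Conclusion.** Assume these two bounds and (17). Every $Z\in T_S$ equals $VG^*+GV^*$ with $V=(I-\Pi_S/2)ZG(G^*G)^{-1}$, and $\|V\|_F\le2\|Z\|_F$.

If $\|\xi_w\|\le2K\sqrt r$, then $d\,w^*\rho_Sw\le8K^2$. Otherwise $\|\xi_w\|^2\le f(\xi_w)$, so $d(w^*Zw)^2\le4f(\xi_w)\|V^*w\|^2$. Splitting the sum in (17) accordingly gives
$$\tfrac1{32}\|Z\|_F^2\le8K^2\,\bar{\mathcal I}(Z)+\tfrac1{64}\|Z\|_F^2 .$$
This is the first assertion.

The second follows by the argument of [AKG16]. For $Z\in T_S$, we have $|w^*Zw|\le2\|\Pi_Sw\|\,\|Z(I-\Pi_S/2)w\|$. Hence $\mathcal I_s(Z)\le4r\|Z\|_F^2\le Cr\,\bar{\mathcal I}(Z)$ for every $s$. The matrices $\bar{\mathcal I}^{-1/2}\mathcal I_{s_k}\bar{\mathcal I}^{-1/2}$ are therefore independent and positive semidefinite, with mean $I$ and norm at most $Cr$. Their dimension is at most $2rd$. By the matrix Chernoff inequality [Tro12, Theorem 1.1], their average deviates from $I$ by more than $\eta$ with probability at most $4rd\exp(-c\eta^2m/r)\le\varepsilon$. ∎
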